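\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bt}{\bar t}

\begin{document}

\begin{center}
{\Large\bfseries Optimal Control of the Inverse Stefan Problem: Existence and\\[3pt]
Convergence of the Method of Lines from a Single Energy Estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\noindent{\bf Abstract.}
Abdulla formulated the inverse Stefan problem as an optimal control problem in which the free boundary and the heat flux are the controls. We give a short proof of his theorems on the existence of an optimal control and on the convergence of the method of lines, under the original assumptions on the data. When each time level is rescaled to the unit interval, the scheme becomes the implicit Euler scheme on a fixed domain, up to a term of lower order. One energy estimate then makes the discrete states compact in the uniform norm, and both theorems follow. We also show by examples that two points in the original statement on convergence of controls need correction, and we prove the corrected statement.

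\section{Description of Main Results}

\subsection{Introduction and Motivation}

In the one-phase Stefan problem, a temperature $u$ on $\Omega=\{0<x<s(t),\ 0<t<T\}$ and an interface $x=s(t)$ are linked by
\begin{gather}
(au_x)_x+bu_x+cu-u_t=f\quad\text{in }\Omega,\label{pde}\\
u(x,0)=\phi(x),\qquad 0\le x\le s(0)=s_0,\\
a(0,t)u_x(0,t)=g(t),\\
a(s(t),t)u_x(s(t),t)+\gamma(s(t),t)s'(t)=\chi(s(t),t),\label{stefan}\\
u(s(t),t)=\mu(t).\label{melt}
\end{gather}
In the inverse problem the flux $g$ is unknown as well, and a measurement $u(0,t)=\nu(t)$ is supplied in its place. This problem is ill posed. Accounts of the classical work on it can be found in \cite{Gol} and in the introduction of \cite{A1}.

Abdulla \cite{A1} proposed to treat the pair $(s,g)$ as a control, to solve the linear Neumann problem \eqref{pde}--\eqref{stefan}, and to minimize the misfit in the two remaining conditions. He established the existence of a minimizer and the convergence of a time discretization. His proof has the following parts:
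\begin{itemize}
\item a first energy estimate, closed by an $L_4$ trace inequality and a subdivision of $[0,T]$;
\item a second energy estimate, which uses fractional trace spaces and $W_2^{2,1}$ solvability of an auxiliary parabolic problem;
\item separate arguments for the difference of two continuous states and of two discrete states;
\item an approximation criterion of Vasil'ev \cite{Vas}.
\end{itemize}
The later papers \cite{A2,ACEG,AG}, on full discretization and on further controls, also rest on a pair of energy estimates.

The proof below needs none of these parts. It starts from the following observation. The scheme extends the previous time level by reflection. After the substitution $x=s_ky$, this extension differs from the rescaled previous level only by a dilation with ratio $1+O(\tau)$, which contributes a term of lower order. The Neumann data can be written as a volume term by an explicit formula. A single test function then gives a bound in $W_2^{1,1}$ and in a H\"older norm. So the discrete states converge uniformly, and the boundary values in the cost functional need no further attention.

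The individual tools are known. Fixing the front by a dilation goes back to Landau \cite{Lan}, and the method of lines to Rothe \cite{Rot}. The rescaled time levels and an estimate like our Lemma~\ref{dilation} already occur in \cite[Lemma 3.2]{A1}. There they control the reflected part of the state, whereas we rescale the equation itself. Our Lemma~\ref{sampling} and the convex combination in Section~\ref{proof2} follow \cite[Lemmas 2.3 and 3.5]{A1}. Comparing convex energies at successive steps is the usual device of minimizing movements; see \cite{GS} for variable domains. Time stepping by extension is analysed in another setting in \cite{LO}. Our last step is the standard argument of $\Gamma$-convergence \cite{DM}. References to \cite{A1} are to the arXiv text of March 2012.

As usual, $W_2^m$ carries the Hilbert norm formed from all derivatives up to order $m$, and $W_2^{1,1}$ consists of the functions with $u,u_x,u_t\in L_2$. We use only textbook facts: the Lax--Milgram and Arzel\`a--Ascoli theorems, the one-dimensional Sobolev embeddings, and three properties of $W_2^{1,1}$ on a bounded Lipschitz domain. These are density of smooth functions, continuity of the trace into $L_2$, and invariance under bi-Lipschitz changes of variables.

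\subsection{Optimal Control Problem}

Fix positive numbers $\delta\le s_0\le l$ and $R,\beta_0,\beta_1$. The control set is
\[
V_R=\bigl\{v=(s,g)\in W_2^2[0,T]\times W_2^1[0,T]:\ \delta\le s\le l,\ s(0)=s_0,\ \|s\|_{W_2^2}\le R,\ \|g\|_{W_2^1}\le R\bigr\}.
\]
This is the set used in \cite{A1}, and we call it the \emph{free case}. In \cite{A2} the condition $s'(0)=0$ is added, and we call this the \emph{clamped case}. We treat both at once. Put
\[
h[s](t)=\gamma(s(t),t)s'(t)-\chi(s(t),t).
\]

\begin{definition}
A \emph{state} of the control $v=(s,g)$ is a function $u=u(\cdot\,;v)\in W_2^{1,1}(\Omega)$ such that $u(\cdot,0)=\phi$ and, for all $\Phi\in W_2^{1,1}(\Omega)$,
\begin{equation}\label{weak}
\iint_\Omega\bigl[au_x\Phi_x+(u_t-bu_x-cu+f)\Phi\bigr]dx\,dt
+\int_0^T\bigl[h[s](t)\,\Phi(s(t),t)+g(t)\Phi(0,t)\bigr]dt=0 .
\end{equation}
\end{definition}

Problem $I$ is to minimize over $V_R$ the functional
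\[
\cJ(v)=\beta_0\|u(0,t)-\nu(t)\|_{L_2[0,T]}^2+\beta_1\|u(s(t),t)-\mu(t)\|_{L_2[0,T]}^2 .
\]
We write $\cJ_*$ for the infimum and $V_*$ for the set of minimizers.

\subsection{Discrete Optimal Control Problem}

Let $\tau=T/n$ and $t_k=k\tau$. For a sequence $(z_k)$ of numbers or of functions of $x$, put
\[
z_{\bt,k}=\frac{z_k-z_{k-1}}{\tau},\qquad z_{\bt t,k}=\frac{z_{k+1}-2z_k+z_{k-1}}{\tau^2},\qquad
z^\tau(t)=z_k\quad\text{for }t_{k-1}<t\le t_k .
\]
A discrete control $[v]_n=([s]_n,[g]_n)$ consists of vectors $[s]_n=(s_0,\dots,s_n)$ and $[g]_n=(g_0,\dots,g_n)$, where $s_0$ is the given initial position. We set $s_{-1}=s_0$ and
\[
\|[s]_n\|_{w_2^2}^2=\tau\sum_{k=0}^{n-1}s_k^2+\tau\sum_{k=1}^{n}s_{\bt,k}^2+\tau\sum_{k=k_0}^{n-1}s_{\bt t,k}^2,
\qquad
\|[g]_n\|_{w_2^1}^2=\tau\sum_{k=0}^{n-1}g_k^2+\tau\sum_{k=1}^{n}g_{\bt,k}^2 .
\]
Here $k_0=1$ in the free case, as in \cite{A1}, and $k_0=0$ in the clamped case, as in \cite{A2}. The set $V_R^n$ consists of the discrete controls with $\delta\le s_k\le l$ for all $k$ and with both norms at most $R$.

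The map $\cQ_n$ samples a control at the points $t_k$. The map $\cP_n([v]_n)=(s^n,g^n)$ interpolates: for $t=t_{k-1}+\theta\tau$ with $0\le\theta\le1$,
\begin{equation}\label{spline}
s^n(t)=\tfrac12(1-\theta)^2s_{k-2}+\bigl(\tfrac12+\theta-\theta^2\bigr)s_{k-1}+\tfrac12\theta^2s_k,
\qquad g^n(t)=(1-\theta)g_{k-1}+\theta g_k .
\end{equation}
This is the quadratic spline of \cite{A1}, written in one formula. We shall also use
\[
\bar s^n(t)=s^n(t)-\frac{s_{\bt,1}}{2\tau}\,(\tau-t)_+^2,
\]
which equals $s^n$ on $[\tau,T]$ and is affine on $[0,\tau]$.

For $k\ge1$, let $a_k,b_k,c_k,f_k,\mu_k,\nu_k$ and $h_k$ be the means over $t\in(t_{k-1},t_k)$ of $a,b,c,f,\mu,\nu$ and $h[s^n]$.

\begin{definition}
The \emph{discrete state} of $[v]_n$ is the sequence $u_0,\dots,u_n$ determined as follows. Each $u_k$ belongs to $W_2^1[0,s_k]$ and is extended to an even $2s_k$-periodic function on $\mathbb R$. We have $u_0=\phi$ on $[0,s_0]$, and for $1\le k\le n$ and all $\eta\in W_2^1[0,s_k]$,
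\begin{equation}\label{scheme}
\int_0^{s_k}\bigl[a_ku_k'\eta'+(u_{\bt,k}-b_ku_k'-c_ku_k+f_k)\eta\bigr]dx+h_k\eta(s_k)+g_k\eta(0)=0 .
\end{equation}
\end{definition}

On $[0,l]$ this extension is the iterated reflection of \cite{A1}. Let $\hat u^\tau$ be the function that is affine in $t$ on each $[t_{k-1},t_k]$ and equals $u_k$ at $t=t_k$. Problem $I_n$ is to minimize over $V_R^n$ the functional
\[
\cI_n([v]_n)=\beta_0\tau\sum_{k=1}^n\bigl(u_k(0)-\nu_k\bigr)^2+\beta_1\tau\sum_{k=1}^n\bigl(u_k(s_k)-\mu_k\bigr)^2 .
\]
Its infimum is denoted by $\cI_{n*}$.

\subsection{Formulation of the Main Result}

Let $D=(0,l)\times(0,T)$. Our assumptions are those of \cite{A1}:
\begin{gather*}
a,a_x,b,c\in L_\infty(D),\qquad a\ge a_0>0,\qquad \int_0^T\|a_t(\cdot,t)\|_{L_\infty[0,l]}\,dt<\infty,\\
f\in L_2(D),\qquad \phi\in W_2^1[0,s_0],\qquad \gamma,\chi\in W_2^{1,1}(D),\qquad \mu,\nu\in L_2[0,T].
\end{gather*}
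Both theorems hold in the free case and in the clamped case.

\begin{theorem}\label{existence}
Suppose $V_R\ne\emptyset$. Then every $v\in V_R$ has exactly one state, and $V_*\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{convergence}
Suppose $V_R^n\neq\emptyset$ for all large $n$. Then
\[
\lim_{n\to\infty}\cI_{n*}=\cJ_* .
\]
Let $[v]_n\in V_R^n$ satisfy $\cI_n([v]_n)\le\cI_{n*}+\varepsilon_n$ with $\varepsilon_n\to0$, and let $(s^n,g^n)=\cP_n([v]_n)$. Every subsequence has a further subsequence along which, for some $v_*=(s_*,g_*)\in V_*$, the following hold.
\begin{itemize}
\item[(a)] $(s^n,g^n)\to v_*$ strongly in $W_2^1[0,T]\times L_2[0,T]$ and uniformly on $[0,T]$.
\item[(b)] $(\bar s^n,g^n)\to v_*$ weakly in $W_2^2[0,T]\times W_2^1[0,T]$. In the clamped case the same is true of $(s^n,g^n)$.
\item[(c)] $\hat u^\tau\to u(\cdot\,;v_*)$ weakly in $W_2^{1,1}(\Omega_*)$ and uniformly on $\overline{\Omega}_*$, where $\Omega_*$ is the domain determined by $s_*$.
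\end{itemize}
If $V_*$ is a single point, then (a)--(c) hold for the whole sequence.
\end{theorem}

The nonemptiness assumptions are implicit in \cite{A1}. By Lemma~\ref{sampling}, both hold if $V_{R'}\ne\emptyset$ for some $R'<R$.

The wording in \cite{A1} goes further in two respects. It does not mention subsequences, and it asserts weak convergence of $s^n$ itself in $W_2^2[0,T]$ in the free case. Read literally, both assertions are false, as Remark~\ref{examples} shows. The first is repaired by passing to subsequences. The second is repaired either by using the control sets of \cite{A2} or by changing $s^n$ on the first time step, and (b) covers both repairs. All other assertions are proved as stated there, and the uniform convergence of the states is an addition.

\section{Preliminary Results}

Lemma~\ref{unique} shows that the discrete state is well defined and that a control has at most one state. Lemma~\ref{dilation} estimates the effect of a dilation. Lemmas~\ref{compact} and~\ref{sampling} relate the discrete control sets to the continuous ones.

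We use the sets $V_\rho$ and $V_\rho^n$ for an arbitrary radius $\rho>0$. The letter $C$ denotes constants that depend only on the data and on $\rho$. We write $\|\cdot\|$ and $\|\cdot\|_W$ for the norms of $L_2[0,1]$ and $W_2^1[0,1]$. For $\delta\le r\le l$, the inequality $w^2(x)\le w^2(y)+2\int_0^r|ww'|$, averaged over $y$, gives
\begin{equation}\label{sup}
\max_{[0,r]}w^2\le C\|w\|_{L_2[0,r]}\|w\|_{W_2^1[0,r]} .
\end{equation}

Let $w_k$ be the means in time of a function $w$. For $p=1,2$ the map $w\mapsto w^\tau$ is a contraction in $L_p$, and $w^\tau\to w$ in $L_p$ as $\tau\to0$. The hat functions $\Lambda_k(t)=(1-|t-t_k|/\tau)_+$ satisfy $\sum_k\Lambda_k\le1$, and Fubini's theorem gives
\begin{equation}\label{hat}
w_{k+1}-w_k=\int_0^T\Lambda_k\,w_t\,dt\qquad(1\le k\le n-1).
\end{equation}
Hence, if $Y$ is $L_2$ or $L_\infty$ in the space variable,
\begin{equation}\label{bv}
\sum_{k=2}^n\|w_k-w_{k-1}\|_Y\le\int_0^T\|w_t\|_Y\,dt .
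\end{equation}

\begin{lemma}\label{unique}
For small $\tau$, each $[v]_n\in V_\rho^n$ has exactly one discrete state. Each $v\in V_\rho$ has at most one state.
\end{lemma}

\begin{proof}
The bilinear form in \eqref{scheme} that acts on the unknown $u_k$ is coercive on $W_2^1[0,s_k]$ as soon as $1/\tau>\|b\|_{L_\infty}^2/(2a_0)+\|c\|_{L_\infty}$. So the Lax--Milgram theorem determines $u_1,\dots,u_n$ in turn.

Let $w$ be the difference of two states of $v$, and let $\lambda>0$. Since $w(\cdot,0)=0$, integration by parts gives
\[
\iint_\Omega e^{-\lambda t}ww_t\ge\frac\lambda2\iint_\Omega e^{-\lambda t}w^2-\frac12\int_0^Te^{-\lambda t}s'(t)\,w^2(s(t),t)\,dt .
\]
Subtract the two identities \eqref{weak} with $\Phi=e^{-\lambda t}w$. Since $s'$ is bounded, \eqref{sup} and Young's inequality yield
\[
\iint_\Omega e^{-\lambda t}\Bigl(a_0w_x^2+\frac\lambda2w^2\Bigr)\le\iint_\Omega e^{-\lambda t}\bigl(a_0w_x^2+Cw^2\bigr),
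\]
with $C$ independent of $\lambda$. Taking $\lambda>2C$ gives $w=0$.
\end{proof}

\begin{lemma}\label{dilation}
Let $L=\max(l,1/\delta,l/\delta)$ and $\lambda,\lambda'\in[1/L,L]$. If $U\in W_2^1[0,1]$ is extended to an even $2$-periodic function, then
\begin{gather*}
\|U(\lambda\,\cdot)\|_{L_2[0,L]}\le C\|U\|,\qquad \|U'(\lambda\,\cdot)\|_{L_2[0,L]}\le C\|U'\|,\\
\|U(\lambda\,\cdot)-U(\lambda'\,\cdot)\|_{L_2[0,L]}\le C|\lambda-\lambda'|\,\|U'\| .
\end{gather*}
\end{lemma}

\begin{proof}
The functions $U^2$ and $(U')^2$ have the same integral over every interval $[j,j+1]$, $j\in\mathbb Z$. This gives the first two bounds. The third follows from the second and Minkowski's inequality, because $U(\lambda y)-U(\lambda'y)=\int_{\lambda'}^{\lambda}yU'(\sigma y)\,d\sigma$.
\end{proof}

Put $X=W_2^1[0,T]\times L_2[0,T]$. For controls $[v]_n\in V_\rho^n$, with $n$ running through any infinite set of integers, we write $[v]_n\to v$ if $\cP_n([v]_n)\to v$ in $X$.

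\begin{lemma}\label{compact}
Every $[v]_n\in V_\rho^n$ satisfies $\delta\le s^n\le l$ and
\begin{equation}\label{bounds}
\max_k|s_{\bt,k}|+\max_{[0,T]}|(s^n)'|+\int_0^T|(s^n)''|\,dt+\max_k|g_k|+\sum_{k=1}^n|g_k-g_{k-1}|\le C .
\end{equation}
Every sequence $[v]_n\in V_\rho^n$ has a convergent subsequence. If $[v]_n\to v=(s,g)$, then $v\in V_\rho$, and $s^n,s^\tau\to s$ and $g^n,g^\tau\to g$ uniformly. Moreover, $(\bar s^n,g^n)\to v$ weakly in $W_2^2\times W_2^1$, and in the clamped case so does $(s^n,g^n)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the sequence $s_{\bt,1},\dots,s_{\bt,n}$ has total variation at most $\rho\sqrt T$, and one of its terms has modulus at most $\rho/\sqrt T$. The same holds for $g_0,\dots,g_n$. The function $(s^n)'$ is piecewise linear, with values $0,s_{\bt,1},\dots,s_{\bt,n}$ at $t_0,\dots,t_n$. This proves \eqref{bounds}. The weights in \eqref{spline} are nonnegative and add up to one, so $\delta\le s^n\le l$. We also get
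\begin{equation}\label{close}
|s^n-s^\tau|+|s^n-\bar s^n|\le C\tau,\qquad |g^n-g^\tau|+\|s^n-\bar s^n\|_{W_2^1}\le C\sqrt\tau .
\end{equation}

Next,
\begin{equation}\label{top}
\|(\bar s^n)''\|_{L_2}^2=\tau\sum_{k=1}^{n-1}s_{\bt t,k}^2,\qquad \|(g^n)'\|_{L_2}^2=\tau\sum_{k=1}^ng_{\bt,k}^2 .
\end{equation}
Thus $(\bar s^n,g^n)$ is bounded in $W_2^2\times W_2^1$, which embeds compactly in $C^1\times C$ and hence in $X$. With \eqref{close}, this gives a convergent subsequence. It also shows that if $[v]_n\to v$, then $(\bar s^n,g^n)\to v$ weakly in $W_2^2\times W_2^1$ and strongly in $C^1\times C$. The uniform limits follow from \eqref{close}, and they give $\delta\le s\le l$ and $s(0)=s_0$.

Since $s_{\bt,k}=(\bar s^n)'(t_k)$ for $k\ge1$, the sums of $\tau s_k^2$, $\tau s_{\bt,k}^2$ and $\tau g_k^2$ in the discrete norms tend to the integrals of $s^2$, $(s')^2$ and $g^2$. Weak lower semicontinuity in \eqref{top} now gives $\|s\|_{W_2^2}\le\rho$ and $\|g\|_{W_2^1}\le\rho$. In the clamped case we have in addition $\|(s^n)''\|_{L_2}^2=\tau\sum_{k=0}^{n-1}s_{\bt t,k}^2\le\rho^2$. So $s^n\to s$ weakly in $W_2^2$, and $s'(0)=\lim(s^n)'(0)=0$.
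\end{proof}

\begin{lemma}\label{sampling}
Let $v=(s,g)\in V_\rho$ and $([s]_n,[g]_n)=\cQ_n(v)$. Then
\[
\limsup_{n\to\infty}\|[s]_n\|_{w_2^2}\le\|s\|_{W_2^2},\qquad \limsup_{n\to\infty}\|[g]_n\|_{w_2^1}\le\|g\|_{W_2^1}.
\]
In particular, for $\rho'>\rho$ we have $\cQ_n(v)\in V_{\rho'}^n$ for large $n$. Moreover, $\cQ_n(v)\to v$.
\end{lemma}

\begin{proof}
The sums of $\tau s_k^2$ and $\tau g_k^2$ are Riemann sums. The quotients $s_{\bt,k}$ and $g_{\bt,k}$ are means of $s'$ and $g'$, so their sums are at most $\|s'\|_{L_2}^2$ and $\|g'\|_{L_2}^2$. By \eqref{hat}, $\tau s_{\bt t,k}=\int_0^T\Lambda_ks''\,dt$ for $k\ge1$, and this also holds for $k=0$ when $s'(0)=0$. Since $\int_0^T\Lambda_k\le\tau$, we get $\tau s_{\bt t,k}^2\le\int_0^T\Lambda_k(s'')^2\,dt$. These terms add up to at most $\|s''\|_{L_2}^2$. Finally, $(s^\tau,g^\tau)\to v$ uniformly. By Lemma~\ref{compact}, $v$ is therefore the only limit point of the precompact sequence $\cP_n(\cQ_n(v))$.
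\end{proof}

\section{Proofs of the Main Results}

\subsection{The Energy Estimate and its Consequences}

\begin{theorem}\label{energy}
For small $\tau$ and every $[v]_n\in V_\rho^n$,
\begin{equation}\label{main}
\max_{0\le k\le n}\|u_k\|_{W_2^1[0,l]}^2+\tau\sum_{k=1}^n\|u_{\bt,k}\|_{L_2[0,l]}^2\le C .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the boundary data.} On $Q=(0,1)\times(0,T)$ define
\[
H(y,t)=\gamma(ys^n(t),t)\,(s^n)'(t)-\chi(ys^n(t),t),
\]
so that $H(1,t)=h[s^n](t)$. By Lemma~\ref{compact}, the map $(y,t)\mapsto(ys^n(t),t)$ is bi-Lipschitz from $Q$ into $D$, with uniform constants. Hence $\gamma(ys^n(t),t)$ and $\chi(ys^n(t),t)$ are bounded in $W_2^{1,1}(Q)$, and therefore in $C([0,T];L_2[0,1])$. The product rule and \eqref{bounds} give
\[
\sup_t\|H(\cdot,t)\|+\int_0^T\|H_y\|^2dt+\int_0^T\|H_t\|\,dt\le C .
\]
Let $H_k$ be the mean of $H$ over $(t_{k-1},t_k)$. For $1\le k\le n$ put
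\[
G_k(y)=yH_k(y)-(1-y)g_k,\qquad A_k(y)=\frac{a_k(s_ky)}{s_k},
\]
and set $G_0=G_1$, $A_0=A_1$. Then $G_k(1)=h_k$, $G_k(0)=-g_k$ and $a_0/l\le A_k\le C$. Since $a_x$ is bounded and $|s_k-s_{k-1}|\le C\tau$, for $k\ge2$ we have
\[
\|A_k-A_{k-1}\|_{L_\infty}\le C\bigl(\tau+\|a_k-a_{k-1}\|_{L_\infty[0,l]}\bigr).
\]
Put $\omega_k=\|A_k-A_{k-1}\|_{L_\infty}+\|G_k-G_{k-1}\|$. From \eqref{bv} and \eqref{bounds},
\begin{equation}\label{data}
\max_k\|G_k\|+\sum_{k=1}^n\Bigl(\omega_k+\tau\|G_k'\|^2+\tau\|f_k\|_{L_2[0,l]}^2\Bigr)\le C .
\end{equation}

\emph{Step 2: the scheme on a fixed interval.} The functions $U_k(y)=u_k(s_ky)$ are even and $2$-periodic, and
\[
u_{\bt,k}(s_ky)=U_{\bt,k}(y)+r_k(y),\qquad r_k(y)=\frac{U_{k-1}(y)-U_{k-1}(ys_k/s_{k-1})}{\tau}.
\]
Since $|s_k/s_{k-1}-1|\le C\tau$, Lemma~\ref{dilation} gives $\|r_k\|\le C\|U_{k-1}'\|$. In \eqref{scheme} substitute $x=s_ky$ and $\eta(x)=\zeta(y)$, and write $h_k\zeta(1)+g_k\zeta(0)=\int_0^1(G_k\zeta)'dy$. The result is
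\begin{equation}\label{fixed}
\int_0^1\bigl[(A_kU_k'+G_k)\zeta'+(s_kU_{\bt,k}+F_k)\zeta\bigr]dy=0\qquad\text{for all }\zeta\in W_2^1[0,1],
\end{equation}
where $F_k=s_kr_k+G_k'-b_k(s_ky)U_k'-s_kc_k(s_ky)U_k+s_kf_k(s_ky)$. Thus
\begin{equation}\label{lower}
\|F_k\|\le C\bigl(\|U_k\|_W+\|U_{k-1}\|_W+\|G_k'\|+\|f_k\|_{L_2[0,l]}\bigr).
\end{equation}

\emph{Step 3: the estimate.} Consider the convex functionals
\[
E_k(Z)=K+\int_0^1\Bigl(\tfrac12A_k(Z')^2+G_kZ'+\tfrac12Z^2\Bigr)dy,\qquad 0\le k\le n .
\]
By \eqref{data} we can fix the constant $K$, depending only on the data and $\rho$, so that
\begin{equation}\label{coercive}
1+\|Z\|_W^2\le CE_k(Z)\qquad\text{for all $k$ and }Z\in W_2^1[0,1].
\end{equation}
Let $e_k=E_k(U_k)$, and note that $e_0\le C$. By convexity, and then by \eqref{fixed} with $\zeta=U_{\bt,k}$,
\begin{align*}
e_k-E_k(U_{k-1})&\le\tau\int_0^1\bigl[(A_kU_k'+G_k)U_{\bt,k}'+U_kU_{\bt,k}\bigr]dy\\
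&=\tau\int_0^1(U_k-F_k-s_kU_{\bt,k})\,U_{\bt,k}\,dy
\ \le\ \frac{\tau}{2\delta}\|U_k-F_k\|^2-\frac{\delta\tau}2\|U_{\bt,k}\|^2 .
\end{align*}
Also,
\[
E_k(U_{k-1})-e_{k-1}\le\omega_k\bigl(1+\|U_{k-1}\|_W^2\bigr).
\]
Add these two inequalities and use \eqref{lower} and \eqref{coercive}. This gives
\begin{equation}\label{step}
(1-C\tau)e_k+\frac{\delta\tau}2\|U_{\bt,k}\|^2\le(1+\theta_k)e_{k-1},\qquad
\theta_k=C\bigl(\tau+\omega_k+\tau\|G_k'\|^2+\tau\|f_k\|_{L_2[0,l]}^2\bigr).
\end{equation}
By \eqref{data}, $\sum_k\theta_k$ is bounded. For $C\tau\le\frac12$, iteration gives $e_k\le e_0\exp(2CT+\sum_j\theta_j)$. Summing \eqref{step} over $k$, we conclude that
\begin{equation}\label{scaled}
\max_k\|U_k\|_W^2+\tau\sum_{k=1}^n\|U_{\bt,k}\|^2\le C .
\end{equation}

To return to the variable $x$, note that $u_k(x)=U_k(x/s_k)$ and
\[
u_{\bt,k}(x)=U_{\bt,k}(x/s_k)+\frac{U_{k-1}(x/s_k)-U_{k-1}(x/s_{k-1})}{\tau}.
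\]
Since $|1/s_k-1/s_{k-1}|\le C\tau$, Lemma~\ref{dilation} turns \eqref{scaled} into \eqref{main}.
\end{proof}

\begin{theorem}\label{limit}
Let $[v]_n\in V_\rho^n$ and $[v]_n\to v=(s,g)$. Then $v$ has a unique state $u$, the functions $\hat u^\tau$ converge to $u$ weakly in $W_2^{1,1}(\Omega)$ and uniformly on $\overline\Omega$, and $\cI_n([v]_n)\to\cJ(v)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{compact}, $v\in V_\rho$, so $v$ has at most one state. It therefore suffices to prove the assertions along some subsequence of an arbitrary subsequence.

By \eqref{main}, $\hat u^\tau$ is bounded in $W_2^{1,1}(D)$, and
\[
\|\hat u^\tau(\cdot,t)\|_{W_2^1[0,l]}\le C,\qquad\|\hat u^\tau(\cdot,t)-\hat u^\tau(\cdot,t')\|_{L_2[0,l]}\le C|t-t'|^{1/2}.
\]
With \eqref{sup}, these bounds give $|\hat u^\tau|\le C$ and
\[
|\hat u^\tau(x,t)-\hat u^\tau(x',t')|\le C\bigl(|x-x'|^{1/2}+|t-t'|^{1/4}\bigr)\qquad\text{on }\overline D .
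\]
In particular, $|u^\tau-\hat u^\tau|\le C\tau^{1/4}$. By the Arzel\`a--Ascoli theorem there are a subsequence and a function $u\in C(\overline D)\cap W_2^{1,1}(D)$ such that $\hat u^\tau\to u$ and $u^\tau\to u$ uniformly, and $\hat u^\tau\to u$ weakly in $W_2^{1,1}(D)$. Since $u^\tau_x$ is bounded in $L_2(D)$, it converges weakly to $u_x$. Clearly $u(\cdot,0)=\phi$ on $[0,s_0]$.

Let $\Phi\in C^1(\overline D)$. For $t\in(t_{k-1},t_k)$ take $\eta=\Phi(\cdot,t)$ in \eqref{scheme}, and integrate over $t\in(0,T)$. If $\mathbf 1_n$ is the indicator function of $\{x<s^\tau(t)\}$, we obtain
\begin{multline}\label{integrated}
\iint_D\mathbf 1_n\bigl[a^\tau u_x^\tau\Phi_x+(\hat u_t^\tau-b^\tau u_x^\tau-c^\tau u^\tau+f^\tau)\Phi\bigr]dx\,dt\\
+\int_0^T\bigl[h^\tau(t)\Phi(s^\tau(t),t)+g^\tau(t)\Phi(0,t)\bigr]dt=0 .
\end{multline}
Here $\mathbf 1_n\to\mathbf 1_\Omega$ almost everywhere, and $a^\tau,b^\tau,c^\tau,f^\tau$ converge in $L_2(D)$. So each term of the double integral pairs a weakly convergent sequence in $L_2(D)$ with a strongly convergent one. For $w=\gamma$ and $w=\chi$,
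\[
\int_0^T|w(s^n(t),t)-w(s(t),t)|^2dt\le\max_{[0,T]}|s^n-s|\;\|w_x\|_{L_2(D)}^2\to0 .
\]
As $(s^n)'\to s'$ in $L_2$, it follows that $h[s^n]\to h[s]$ in $L_1[0,T]$. Averaging is a contraction in $L_1$ that tends strongly to the identity, so $h^\tau\to h[s]$ in $L_1[0,T]$ as well. Finally, $s^\tau\to s$ and $g^\tau\to g$ uniformly. The limit of \eqref{integrated} is therefore \eqref{weak}, which extends by density to all $\Phi\in W_2^{1,1}(\Omega)$. Thus the restriction of $u$ to $\Omega$ is the state of $v$.

It remains to note that
\[
\cI_n([v]_n)=\beta_0\|u^\tau(0,t)-\nu^\tau(t)\|_{L_2[0,T]}^2+\beta_1\|u^\tau(s^\tau(t),t)-\mu^\tau(t)\|_{L_2[0,T]}^2 .
\]
This tends to $\cJ(v)$, because $u^\tau$ and $s^\tau$ converge uniformly, $u$ is continuous on $\overline D$, and $\nu^\tau\to\nu$, $\mu^\tau\to\mu$ in $L_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{existence}}\label{proof1}

Let $v\in V_R$. By Lemma~\ref{sampling} and Theorem~\ref{limit} with $\rho=R+1$, the control $v$ has a unique state and $\cI_n(\cQ_n(v))\to\cJ(v)$.

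We claim that $\cJ$ is continuous on $V_R$ in the norm of $X$. Let $v_j\to v$ in $X$, with $v_j,v\in V_R$. Choose $n_1<n_2<\cdots$ so that $\cQ_{n_j}(v_j)\in V_{R+1}^{n_j}$ and
\[
\|\cP_{n_j}(\cQ_{n_j}(v_j))-v_j\|_X+|\cI_{n_j}(\cQ_{n_j}(v_j))-\cJ(v_j)|<1/j .
\]
Then $\cQ_{n_j}(v_j)\to v$, and Theorem~\ref{limit} gives $\cJ(v_j)\to\cJ(v)$.

The set $V_R$ is bounded, closed and convex in $W_2^2\times W_2^1$. It is thus weakly compact there, and hence compact in $X$. So $\cJ$ attains its minimum on $V_R$. \qed

\subsection{Proof of Theorem~\ref{convergence}}\label{proof2}

By Lemma~\ref{compact}, $V_R\ne\emptyset$, so we may fix $v=(s,g)\in V_*$. We first show that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\cI_{n*}\le\cJ_* .
\end{equation}
Let $0<\theta<1$, and let $S$ be the convex set of first components of elements of $V_R$.

Suppose that some $\tilde s\in S$ has $\|\tilde s\|_{W_2^2}<R$. Then $v_\theta=(1-\theta)v+\theta(\tilde s,0)$ lies in $V_\rho$ for some $\rho<R$. By Lemma~\ref{sampling}, the controls $\cQ_n(v_\theta)$ belong to $V_R^n$ for large $n$ and converge to $v_\theta$.

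Otherwise $S$ is a convex subset of a sphere in a Hilbert space, so $S=\{s\}$. Put $v_\theta=(s,(1-\theta)g)$, and pair the first component of any element of $V_R^n$ with the samples of $(1-\theta)g$. These controls belong to $V_R^n$ for large $n$ by Lemma~\ref{sampling}. They converge to $v_\theta$, since by Lemma~\ref{compact} no other limit point is possible.

In either case Theorem~\ref{limit} gives $\limsup\cI_{n*}\le\cJ(v_\theta)$. Letting $\theta\to0$ and using the continuity of $\cJ$ from Section~\ref{proof1}, we obtain \eqref{upper}.

Now let $[v]_n\in V_R^n$ satisfy $\cI_n([v]_n)\le\cI_{n*}+\varepsilon_n$ with $\varepsilon_n\to0$. By Lemma~\ref{compact}, every subsequence has a further subsequence that converges to some $v_*\in V_R$. Along it, Theorem~\ref{limit} and \eqref{upper} give
\[
\cJ_*\le\cJ(v_*)=\lim\cI_n([v]_n)=\lim\cI_{n*}\le\cJ_* .
\]
Hence $v_*\in V_*$. As the first subsequence was arbitrary, the whole sequence $\cI_{n*}$ tends to $\cJ_*$. Assertions (a) and (b) are contained in Lemma~\ref{compact}, and (c) in Theorem~\ref{limit}. If $V_*$ is a single point, all the limits coincide, and so the whole sequence converges. \qed

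\begin{remark}\label{examples}
The two qualifications in Theorem~\ref{convergence} cannot be removed. In both examples $a=1$, $b=c=f=\gamma=0$, and $l$ and $R$ are large.

\emph{Subsequences are needed.} Let $\phi=\chi=\mu=\nu=0$. Every control with $g=0$, discrete or continuous, has cost zero. Take the samples of $(s_0,0)$ for even $n$ and those of $(s_0+t^2,0)$ for odd $n$. These are exact discrete minimizers, and they have two limit points.

\emph{In the free case $s^n$ need not converge weakly in $W_2^2[0,T]$.} Let $\phi(x)=x$, $\chi=1$, $\nu=0$ and $\mu(t)=s_0+t$. The control $(s_0+t,1)$ has the state $u=x$ and cost zero. Let $(s_*,g_*)$ be any optimal control, with state $u$. Then $w=u-x$ vanishes at $t=0$ and at $x=0$, and
\[
\iint_{\Omega_*}(w_x\Phi_x+w_t\Phi)\,dx\,dt+\int_0^T(g_*-1)\Phi(0,t)\,dt=0 .
\]
The last term vanishes for $\Phi=e^{-\lambda t}w$, so $w=0$ as in Lemma~\ref{unique}. Hence $s_*(t)=u(s_*(t),t)=s_0+t$ and $s_*'(0)=1$. But $(s^n)'(0)=0$ for every discrete control, and $s\mapsto s'(0)$ is a bounded linear functional on $W_2^2[0,T]$. So no subsequence of $s^n$ converges weakly in $W_2^2[0,T]$ to an optimal boundary.
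\end{remark}

\end{document}
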